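\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\sM}{\mathsf M}
\newcommand{\bw}{\mathbf w}
\newcommand{\bet}{\boldsymbol\eta}

\title{A short proof of the limit theorem for random\\ semi-linear advection equations}
\author{Claude}
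\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a semi-linear advection equation whose drift and nonlinearity depend on a rapidly oscillating, incompressible Gaussian field. Gu, Komorowski and Ryzhik showed that the point-wise limit of the solution is the image of the passive scalar limit under a random diffeomorphism, and that the limits at distinct points are independent. We give a short proof, based on one martingale problem and on the monotonicity of scalar flows. It uses no Malliavin calculus and needs only two derivatives of the nonlinearity in every dimension. It also corrects the description of the limiting flow, for which the $d+1$ Brownian motions of the original statement do not suffice in general. The law of the point-wise limit is not affected by this correction.
\end{abstract}

\section{Introduction}

This paper is concerned with the limit, as $\eps\to0$, of the solution of
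\begin{equation}\label{e.main}
\begin{aligned}
&\partial_tu_\eps+\frac1\eps V\Big(\frac t{\eps^2},\frac x\eps\Big)\cdot\nabla_xu_\eps
=\Big(\frac1\eps f+g\Big)\Big(t,x,u_\eps,V\Big(\frac t{\eps^2},\frac x\eps+\cdot\Big)\Big),\quad t<T,\ x\in\R^d,\\
&u_\eps(T,x)=u_0(x).
\end{aligned}
\end{equation}
The velocity $V$ is a stationary, divergence-free Gaussian field with exponentially decaying correlations in time, and $f$ has mean zero. For $f=g=0$ the problem is to find the diffusive limit of a passive tracer, which is a Brownian motion, see \cite{CX,FK,Kor} and \cite[Chapter 12]{KLO}. A locally stationary version is treated in \cite{CK}. For the convergence of random flows to Brownian flows in other settings, see \cite[Chapter 5]{Kun} and, for the rough path approach, \cite{BC}.

The semi-linear problem was solved by Gu, Komorowski and Ryzhik \cite{GKR}, separately for $f=0$ and for $g=0$. Along a characteristic, \eqref{e.main} becomes a scalar differential equation, and $u_\eps(t,x)$ is obtained by inverting its flow. The main result of \cite{GKR}, Theorem 2.6 there, concerns $g=0$. It states that the flow and $u_\eps(t,x)$ converge in law, and that the limits at different points $x$ are independent. The proof, the only one we know of, constructs an It\^o calculus for the environment seen from the particle, by means of the Wiener chaos and the Malliavin derivative. It then obtains tightness of a truncated flow from Sobolev embeddings and bounds on the derivative of the flow, and removes the truncation.

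Our goal is to prove the theorem without these steps. We use only two facts about the environment: it has a spectral gap, and two distant particles are almost uncorrelated given the past. From them we derive one identity, \eqref{e.key} below, for finitely many characteristics issued from finitely many points. This identity gives tightness, the limiting generator and the independence together. Since a scalar flow preserves order, finitely many characteristics control the whole flow, and no derivative of the oscillating flow has to be estimated.

The statement in \cite{GKR} needs two corrections. A factor $2$ is missing from the covariances. More importantly, the limiting flow is described there by an equation with $d+1$ Brownian motions. That equation gives the correct law of each single trajectory, and of the limit of $u_\eps(t,x)$. It does not in general give the joint law of two trajectories, so part (i) of \cite[Theorem 2.6]{GKR} is false as written. We prove it with the correct limit. Proposition~\ref{p.compare} says exactly when the two limits agree and gives a counterexample. All references are to the arXiv version of \cite{GKR}.

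Most of our tools have a history. The identity \eqref{e.key} is an instance of the perturbed test function method \cite{PSV,Kus}. The stationarity of the environment in an incompressible flow is classical \cite{PS}, and its spectral gap is known \cite{FK,KLO}; we prove both by a Trotter product formula. The fourth moment bound is a continuous time relative of the inequalities in \cite{DD,Rio}, and the use of monotonicity is that of P\'olya's theorem on distribution functions. From \cite{GKR} we take the reduction to the inverse flow, and the idea of deducing independence from the Riemann--Lebesgue lemma and the absence of collisions in the limit. No result of \cite{GKR} is used in the proof.

The results are stated in Section~\ref{s.results}. Sections~\ref{s.gauss} and~\ref{s.env} establish the properties of the velocity field and of the environment. Section~\ref{s.finite} treats finitely many characteristics, and Section~\ref{s.proof} completes the proofs.

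\section{Main results}\label{s.results}

\subsection{Assumptions}

As in \cite{GKR}, $V$ is a centered Gaussian field on $\R^{1+d}$ with
\begin{equation}\label{e.cov}
\E[V(s+t,y+x)\otimes V(s,y)]=\int_{\R^d}e^{ik\cdot x}e^{-\alpha(k)|t|}\Big(I-\frac{k\otimes k}{|k|^2}\Big)\sigma(k)\,dk.
\end{equation}
The functions $\alpha$ and $\sigma\ge0$ are even and continuous, $\sigma$ has compact support, and $0<\alpha_*\le\alpha\le A_*$. We take $d\ge2$ and $\sigma\not\equiv0$, since otherwise $V\equiv0$.

Let $\cE$ be the space of divergence-free $C^1$ vector fields on $\R^d$ of at most linear growth, with the local $C^1$ topology. We set $\tau_xw=w(x+\cdot)$ and $v(w)=w(0)$. Let $\pi$ be the law of $V_t=V(t,\cdot)$ on $\cE$, and $\cF_s=\sigma(V_r,\,r\le s)$. We write $\langle A\rangle_\pi=\int A\,d\pi$, and denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\pi)$ and by $L^2_0(\pi)$ the subspace of centered functions.

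Let $D_T=[0,T]\times\R^{d+1}$. We assume that $u_0$ is continuous, that $f,g:D_T\times\cE\to\R$ are measurable, and that
\begin{equation}\label{e.hyp}
\sup_{w\in\cE}\Big(\|f(\cdot,w)\|_{C^2(D_T)}+\|g(\cdot,w)\|_{C^{0,1}(D_T)}\Big)<\infty,\qquad\langle f(t,x,u,\cdot)\rangle_\pi\equiv0.
\end{equation}
Here $C^{0,1}$ consists of the bounded continuous functions with bounded continuous first derivatives in $(x,u)$. The hypothesis of \cite{GKR} is $C^m$ regularity with an integer $m>(d+1)/2$, hence $m\ge2$. Only measurability in $w$ is required, so it does not matter that $\cE$ is a weighted Sobolev space in \cite{GKR}. By Proposition~\ref{p.env}, changing $f$ and $g$ on a $\pi$-null set a.s.\ leaves each characteristic unchanged, so an essential supremum suffices in \eqref{e.hyp}.

The characteristics $X_\eps=X_\eps^{t,x}(s)$ and $U_\eps=U_\eps^{t,x}(s,u)$, $t\le s\le T$, start from $x$ and $u$ and solve
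\begin{equation}\label{e.char}
\dot X_\eps=\frac1\eps v(\eta_\eps),\qquad
\dot U_\eps=\Big(\frac1\eps f+g\Big)(s,X_\eps,U_\eps,\eta_\eps),\qquad
\eta_\eps(s)=\tau_{X_\eps(s)/\eps}V_{s/\eps^2}.
\end{equation}
The right side of the second equation is bounded and Lipschitz in $U_\eps$. Thus $U_\eps^{t,x}(s,\cdot)$ is an increasing homeomorphism of $\R$. As in \cite{GKR}, the solution of \eqref{e.main} is understood as
\begin{equation}\label{e.sol}
u_\eps(t,x)=U_\eps^{t,x}(T,\cdot)^{-1}\big(u_0(X_\eps^{t,x}(T))\big).
\end{equation}

\subsection{The limiting dynamics}

Let $Y$ solve $\dot Y(s)=V(s,Y(s))$ with a deterministic initial time and position. Its \emph{environment process} is $\eta_s=\tau_{Y(s)}V_s$. We show in Section~\ref{s.env} that $\eta$ is a stationary Markov process, and that its semigroup $Q_r$ decays exponentially on $L_0^2(\pi)$. We also show that
\begin{equation}\label{e.form}
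[A,B]:=\langle A,RB\rangle+\langle B,RA\rangle,\qquad\text{where}\quad R:=\int_0^\infty Q_r\,dr,
\end{equation}
is a bounded inner product on $L^2_0(\pi)$.

By \eqref{e.cov}, $\langle(\xi\cdot v)^2\rangle_\pi>0$ for $\xi\neq0$. Hence the effective diffusivity $a_{ij}=[v_i,v_j]$ is positive definite. The functions $e_j=(a^{-1/2}v)_j$, $j\le d$, are orthonormal for $[\cdot,\cdot]$, and we extend them to a complete orthonormal system $(e_k)_{k\ge1}$. With $\Theta(t,x,u,\cdot)=Rf(t,x,u,\cdot)$, put
\[
b(t,x,u)=\langle g+v\cdot\nabla_x\Theta+f\,\partial_u\Theta\rangle_\pi,\qquad c_k(t,x,u)=[f(t,x,u,\cdot),e_k].
\]
By dominated convergence, $f$ is a $C^2$ map from $D_T$ to $L^2_0(\pi)$ with bounded derivatives. Therefore $b\in C^{0,1}(D_T)$, and $c=(c_k)$ is a bounded $\ell^2$-valued map with two bounded derivatives. Given independent standard Brownian motions $\beta=(\beta_k)_{k\ge1}$, let $X=X^{t,x}(s)$ and $U=U^{t,x}(s,u)$ start from $x$ and $u$ at time $t$ and solve the It\^o system
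\begin{equation}\label{e.sde}
dX=a^{1/2}\,d(\beta_1,\dots,\beta_d),\qquad dU=b(s,X,U)\,ds+\sum_{k\ge1}c_k(s,X,U)\,d\beta_k.
\end{equation}

\begin{proposition}\label{p.diffeo}
The field $U^{t,x}$ has a continuous version. Almost surely, $U^{t,x}(s,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$ for all $s\in[t,T]$.
\end{proposition}

\subsection{The limit theorem}

\begin{theorem}\label{t.main}
Fix $(t,x)\in[0,T]\times\R^d$ and let $\eps\to0$.

\noindent(i) The pair $(X_\eps^{t,x},U_\eps^{t,x})$ converges in law to $(X^{t,x},U^{t,x})$ in $C([t,T];\R^d)\times C([t,T]\times\R)$, with the topology of locally uniform convergence.

\noindent(ii) The random variable $u_\eps(t,x)$ converges in law to
\begin{equation}\label{e.limit}
\mathscr U(t,x)=U^{t,x}(T,\cdot)^{-1}\big(u_0(X^{t,x}(T))\big).
\end{equation}
For distinct points $x_1,\dots,x_N$, the convergence in (i) and (ii) holds jointly, and the $N$ limits are independent.
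\end{theorem}

The case $g=0$ is the main theorem of \cite{GKR}. If $f=0$, the second equation in \eqref{e.sde} is $\dot U=\langle g\rangle_\pi(s,X,U)$, and we obtain Theorems 2.1 and 2.3 of that paper. Their corollaries follow as well.

\begin{corollary}\label{c.weak}
If $f=0$, $u_0$ is bounded and $\varphi\in L^1(\R^d)$, then $\int u_\eps(t,x)\varphi(x)\,dx$ converges in $L^2(\bbP)$ to $\int\E[\mathscr U(t,x)]\varphi(x)\,dx$.
\end{corollary}

Let us compare \eqref{e.sde} with the limit stated in \cite{GKR}. The covariances there are defined by a Dirichlet form evaluated at $RA$ and $RB$, which equals $\frac12[A,B]$. The factor $\sqrt2$ in the It\^o formula of that paper is not carried over to the coefficients, and we restore it. The limit in \cite{GKR} is then the solution of
\begin{equation}\label{e.gkr}
d\tilde U=b(s,X,\tilde U)\,ds+\sum_{k=1}^dc_k(s,X,\tilde U)\,d\beta_k+\tilde c_0(s,X,\tilde U)\,d\beta_0,\qquad
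\tilde c_0=\Big(\sum_{k>d}c_k^2\Big)^{1/2},
\end{equation}
where $\beta_0$ is one more independent Brownian motion.

\begin{proposition}\label{p.compare}
(i) The law of $\mathscr U(t,x)$ does not change if $U$ is replaced by $\tilde U$ in \eqref{e.limit}.

\noindent(ii) The pairs $(X^{t,x},U^{t,x})$ and $(X^{t,x},\tilde U^{t,x})$ have the same law for all $(t,x)$ if and only if
\begin{equation}\label{e.rank}
\sum_{k>d}c_k(t,x,u)c_k(t,x,u')=\tilde c_0(t,x,u)\,\tilde c_0(t,x,u')\quad\text{for all }t,x,u,u'.
\end{equation}
This fails for some $f$ whose derivatives of every order in $(t,x,u)$ are bounded.
\end{proposition}

Thus, with the factor $2$ restored, Theorem~\ref{t.main} gives part (ii) of \cite[Theorem 2.6]{GKR} as stated there, and part (i) whenever it is true.

\section{The Markov property of the velocity field}\label{s.gauss}

Let $\cX$ be the space of continuous paths $\omega:[0,\infty)\to\cE$ whose linear growth in $x$ is locally uniform in time. The shifts $\tau_x$ act on $\cX$ in the spatial variable. We split the future of $V$ into a forecast and an independent part.

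\begin{lemma}\label{l.split}
There are a measurable map $\sM:\cE\to\cX$ that commutes with all $\tau_x$, and a shift invariant probability measure $\nu$ on $\cX$, with the following properties.

\noindent(i) For each $s$ there is $W_s$ of law $\nu$, independent of $\cF_s$, such that a.s.
\begin{equation}\label{e.split}
\tau_\xi V_{s+\cdot}=\sM(\tau_\xi V_s)+\tau_\xi W_s\quad\text{for all }\xi\in\R^d.
\end{equation}
(ii) For $p,q\in L^2(\nu)$, the covariance $\gamma_y(p,q):=\mathrm{Cov}_\nu(p,q\circ\tau_y)$ tends to $0$ as $|y|\to\infty$.

\noindent(iii) The Markov operator $P_rA(w):=\int A\big((\sM w+\omega)(r)\big)\nu(d\omega)$ preserves $\pi$ and has norm at most $e^{-\alpha_*r}$ on $L^2_0(\pi)$.
\end{lemma}

\begin{proof}
By stationarity we may take $s=0$. For $r\ge0$, let $m(r,\cdot)$ be obtained by multiplying the spectral representation of $V_0$ by $e^{-\alpha(k)r}$, and put $W=V-m$. By \eqref{e.cov}, $W$ is uncorrelated with $(V_{r})_{r\le0}$, hence independent of $\cF_0$. It is stationary in $x$. Its covariance at times $r,r'$ is \eqref{e.cov} with the temporal factor replaced by $e^{-\alpha|r-r'|}-e^{-\alpha(r+r')}$.

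The increments of $V$, $m$ and their spatial derivatives have $L^2$ norms at most $C(|r-r'|^{1/2}+|x-x'|)$. Kolmogorov's criterion gives versions that are smooth in $x$, and whose suprema over unit cubes have all moments. By the Borel--Cantelli lemma, these versions lie in $\cX$. Let $\nu$ be the law of $W$, and write $m=\sM(V_0)$.

Since $(V_0,m)$ is stationary in $x$, for each $x$ we have $\sM(\tau_xw)=\tau_x\sM(w)$ for $\pi$-a.e.\ $w$. Redefine $\sM(w)$ as the Lebesgue-a.e.\ value of $x\mapsto\tau_{-x}\sM(\tau_xw)$ if this function is a.e.\ constant, and as $0$ otherwise. By Fubini's theorem the new map is measurable and equals the old one $\pi$-a.e. It commutes with all shifts, and (i) follows.

Let $\ell,\ell'$ be finite linear combinations of point values of $\omega$. By the Riemann--Lebesgue lemma, $\gamma_y(\ell,\ell')\to0$. As $\nu$ is Gaussian, (ii) holds for $p=e^{i\ell}$ and $q=e^{i\ell'}$. These functions span a dense subspace and $|\gamma_y(p,q)|\le\|p\|_2\|q\|_2$, which proves (ii).

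Finally, $P_rA(V_0)=\E[A(V_r)\,|\,V_0]$, so $P_r$ preserves $\pi$. By \eqref{e.cov} and the Cauchy--Schwarz inequality, the correlation between linear functionals of $V_0$ and of $V_r$ is at most $e^{-\alpha_*r}$. For two jointly Gaussian families, the maximal correlation between square integrable functionals equals that between linear ones, see \cite{KR} or \cite[Chapter 10]{Jan}. This gives (iii).
\end{proof}

\section{The environment process and the corrector}\label{s.env}

\subsection{The spectral gap}

For $\omega\in\cX$, solve $\dot y=\omega(r,y)$, $y(0)=0$, and set $\cT_r(\omega)=\tau_{y(r)}\omega(r,\cdot)$. By \eqref{e.split}, any environment process satisfies
\begin{equation}\label{e.eta}
\eta_{s+r}=\cT_r\big(\sM\eta_s+\tau_{Y(s)}W_s\big).
\end{equation}
Given $\cF_s$, the law of $\tau_{Y(s)}W_s$ is $\nu$. Hence $\eta$ is Markov with respect to $(\cF_s)$:
\[
\E[A(\eta_{s+r})\,|\,\cF_s]=Q_rA(\eta_s),\qquad Q_rA(w):=\int A\big(\cT_r(\sM w+\omega)\big)\nu(d\omega).
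\]

\begin{proposition}\label{p.env}
Each $\eta_s$ has law $\pi$, and $\|Q_rA\|_{L^2(\pi)}\le e^{-\alpha_*r}\|A\|_{L^2(\pi)}$ for $A\in L^2_0(\pi)$.
\end{proposition}

\begin{proof}
We may assume that $Y(0)=0$. Fix $\delta>0$, let $\phi^w$ be the time $\delta$ flow map of the steady field $w\in\cE$, and put $\kappa(w)=\tau_{\phi^w(0)}w$. We claim that $\kappa$ preserves $\pi$. Indeed, $\phi^w$ preserves volume and $\phi^{\tau_xw}(0)=\phi^w(x)-x$. Let $A$ be bounded and let $\rho$ be a probability density on $\R^d$. Replacing $w$ by $\tau_xw$, and then substituting $y=\phi^w(x)$, we get
\begin{align*}
\langle A\circ\kappa\rangle_\pi&=\iint A(\tau_{\phi^w(0)}w)\,\rho(x+\phi^w(0))\,\pi(dw)\,dx\\
&=\iint A(\tau_{\phi^w(x)}w)\,\rho(\phi^w(x))\,\pi(dw)\,dx
=\iint A(\tau_yw)\rho(y)\,\pi(dw)\,dy=\langle A\rangle_\pi.
\end{align*}
Thus $\mathcal KA:=A\circ\kappa$ preserves the mean and the $L^2(\pi)$ norm.

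Now freeze the field in time. Let $Y^\delta(0)=0$ and $\dot Y^\delta=V(j\delta,Y^\delta)$ on $[j\delta,(j+1)\delta)$, and set $w_j=\tau_{Y^\delta(j\delta)}V_{j\delta}$. The point $\xi=Y^\delta((j+1)\delta)$ is $\cF_{j\delta}$-measurable, and $\tau_\xi V_{j\delta}=\kappa(w_j)$. By \eqref{e.split}, $\E[A(w_{j+1})\,|\,\cF_{j\delta}]=\mathcal KP_\delta A(w_j)$.

Take $\delta=r/k$ and let $k\to\infty$. By Gronwall's inequality, $Y^\delta(r)\to Y(r)$, so $w_k\to\eta_r$ a.s. For bounded continuous $A$ it follows that
\[
Q_rA=\lim_{k\to\infty}(\mathcal KP_{r/k})^kA\quad\text{in }L^2(\pi).
\]
The operators on the right preserve the mean and have norm at most $e^{-\alpha_*r}$ on $L_0^2(\pi)$. Both claims follow, since bounded continuous functions determine measures and are dense in $L^2(\pi)$.
\end{proof}

Consequently, $(Q_r)$ is a contraction semigroup on each $L^p(\pi)$. It is strongly continuous on $L^2(\pi)$ because $\eta$ has continuous paths. The operator $R$ is bounded on $L_0^2(\pi)$, and
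\begin{equation}\label{e.poisson}
RA-Q_rRA=\int_0^rQ_{r'}A\,dr'.
\end{equation}
Pair this with $RA$, divide by $r$ and let $r\to0$. The spectral gap gives $[A,A]\ge2\alpha_*\|RA\|_{L^2(\pi)}^2$. By \eqref{e.poisson}, $RA=0$ only if $A=0$. So \eqref{e.form} is an inner product.

\subsection{Distant particles}

\begin{lemma}\label{l.far}
Let $A,B$ be bounded and $r>0$. There is a function $\theta(L)\to0$, as $L\to\infty$, such that for any two trajectories $Y,Y'$ started by time $s$, with environments $\eta,\eta'$,
\[
\E\Big[\big|\E[A(\eta_{s+r})B(\eta'_{s+r})\,|\,\cF_s]-Q_rA(\eta_s)\,Q_rB(\eta'_s)\big|\,;\ |Y'(s)-Y(s)|\ge L\Big]\le\theta(L).
\]
\end{lemma}

\begin{proof}
Define $\hat A:\cE\to L^2(\nu)$ by $\hat A(w)=A(\cT_r(\sM w+\cdot))$, and define $\hat B$ likewise. By \eqref{e.eta}, the difference inside the absolute value is
\[
\gamma_{Y'(s)-Y(s)}\big(\hat A(\eta_s),\hat B(\eta_s')\big).
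\]
For maps $\hat A,\hat B$ with finitely many values, the bound follows from Lemma~\ref{l.split}(ii). Such maps are dense in $L^2(\pi;L^2(\nu))$. The bilinear forms $\gamma_y$ have norm at most $1$, and both $\eta_s$ and $\eta_s'$ have law $\pi$. By the Cauchy--Schwarz inequality, the error of the approximation is therefore small uniformly in $s,Y,Y'$ and $L$.
\end{proof}

\subsection{Correctors depending on a parameter}

\begin{lemma}\label{l.corr}
Let $K\subset\R^q$ be a compact box. Suppose that $\phi(z,\cdot)$ is centered for each $z\in K$, and that $\Lambda(w):=\|\phi(\cdot,w)\|_{C^2(K)}$ has all moments. Then $R\phi=\int_0^\infty Q_r\phi\,dr$ converges absolutely in $L^p(\pi;C^1(K))$ for every $p<\infty$.
\end{lemma}

\begin{proof}
The Markov kernel $Q_r$ commutes with $\nabla_z$, so $\|Q_r\phi(\cdot,w)\|_{C^2(K)}\le Q_r\Lambda(w)$. Take a $\delta$-net of $K$ with at most $C\delta^{-q}$ points $z_j$. Then
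\[
N_r:=\|Q_r\phi\|_{C^1(K)}\le C\sum_j\big(|Q_r\phi(z_j)|+|Q_r\nabla\phi(z_j)|\big)+C\delta\,Q_r\Lambda.
\]
By the spectral gap, $\|N_r\|_{L^2(\pi)}\le C(\delta^{-q}e^{-\alpha_*r}+\delta)$. This decays exponentially if we choose $\delta=e^{-\alpha_*r/(q+1)}$. Also, $N_r\le Q_r\Lambda$ is bounded in $L^{2p}(\pi)$. By H\"older's inequality, it decays exponentially in $L^p(\pi)$.
\end{proof}

\section{Convergence of finitely many characteristics}\label{s.finite}

Fix $t<T$, distinct points $x_1,\dots,x_N$, and $u_1,\dots,u_n\in\R$. Set
\[
Z^\eps_s=\big(X_\eps^{t,x_i}(s),U_\eps^{t,x_i}(s,u_1),\dots,U_\eps^{t,x_i}(s,u_n)\big)_{i\le N}.
\]
Define $Z$ in the same way from \eqref{e.sde}, with independent noises for the $N$ blocks.

\begin{proposition}\label{p.finite}
As $\eps\to0$, $Z^\eps$ converges in law to $Z$ in $C([t,T];\R^{N(d+n)})$.
\end{proposition}

The proof occupies this section. Write $z=(y^i,u^i_1,\dots,u^i_n)_{i\le N}$, and let $O$ be the open set where the $y^i$ are distinct. The process $Z^\eps$ stays in $O$ by uniqueness for \eqref{e.char}. So does $Z$, since independent non-degenerate Brownian motions in dimension $d\ge2$ with different starting points do not meet.

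Let $\bet_s=(\eta^1_s,\dots,\eta_s^N)$ be the $N$ environments $\eta_\eps(s)$ from \eqref{e.char}, and let $\E_s=\E[\,\cdot\,|\cF_{s/\eps^2}]$. For a function $\phi(s,z,\bw)$ of $\bw=(w^1,\dots,w^N)$, we abbreviate $\phi_s=\phi(s,Z_s^\eps,\bet_s)$. Then $\dot Z^\eps_s=\eps^{-1}F_s+H_s$, where the $i$-th blocks of $F$ and $H$ are
\[
F^i=\big(v(w^i),\,(f(s,y^i,u^i_l,w^i))_{l\le n}\big),\qquad H^i=\big(0,\,(g(s,y^i,u_l^i,w^i))_{l\le n}\big).
\]
Let $\Psi$ have the blocks $RF^i$, with $R$ acting on $w^i$. Fix $G\in C_c^\infty(O)$ and put
\[
h=F\cdot\nabla G,\qquad\psi=\Psi\cdot\nabla G,\qquad\Phi=F\cdot\nabla\psi+H\cdot\nabla G,
\]
where $\nabla=\nabla_z$. Let $K$ be a box containing $[t,T]\times\operatorname{supp}G$, with time side $[t,T]$. By Lemma~\ref{l.corr}, $\|\psi(\cdot,\bet_s)\|_{C^1(K)}$ has all moments, uniformly in $s$ and $\eps$.

We average $\Phi$ with respect to $\pi^{\otimes N}$. Terms that involve two different blocks vanish because $F$ is centered, and we are left with
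\[
\cA_sG(z):=\int\Phi\,d\pi^{\otimes N}=\sum_{i=1}^N\Big(\frac12\sum_{k,l}[F^i_k,F^i_l]\,\partial_{z^i_k}\partial_{z^i_l}G+\sum_{l=1}^nb(s,y^i,u^i_l)\,\partial_{u_l^i}G\Big).
\]
By Parseval's identity for $(e_k)$, the operator $\cA_s$ is the generator of $Z$.

\subsubsection*{The perturbed test function}

Let $J_s=\Phi_s+\eps(\partial_s\psi+H\cdot\nabla\psi)_s$. We claim that, for $t\le s_1\le s_2\le T$,
\begin{equation}\label{e.key}
\E_{s_1}\Big[G(Z^\eps_{s_2})-G(Z^\eps_{s_1})-\int_{s_1}^{s_2}J_s\,ds\Big]=\eps\,\E_{s_1}[\psi_{s_1}-\psi_{s_2}].
\end{equation}
The function $\psi$ is a sum of terms that each depend on one $w^i$. Thus the Markov property and \eqref{e.poisson} give, for $s\le s_2$, the following identity in $C^1(K)$:
\begin{equation}\label{e.dynkin}
\E_s\psi(\cdot,\bet_{s_2})=\psi(\cdot,\bet_s)-\eps^{-2}\,\E_s\int_s^{s_2}h(\cdot,\bet_r)\,dr.
\end{equation}
Write $D_s\phi(\bw)=(\partial_s\phi+\dot Z_s^\eps\cdot\nabla\phi)(s,Z_s^\eps,\bw)$. By the chain rule,
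\[
\psi_{s_2}=\psi(s_1,Z^\eps_{s_1},\bet_{s_2})+\int_{s_1}^{s_2}D_s\psi(\bet_{s_2})\,ds.
\]
Both $Z_s^\eps$ and $\dot Z_s^\eps$ are $\cF_{s/\eps^2}$-measurable. We may therefore apply \eqref{e.dynkin} at time $s_1$ to the first term, and at time $s$ to the integrand. By Fubini's theorem,
\begin{align*}
\E_{s_1}\psi_{s_2}={}&\psi_{s_1}+\E_{s_1}\int_{s_1}^{s_2}D_s\psi(\bet_s)\,ds\\
&-\eps^{-2}\,\E_{s_1}\int_{s_1}^{s_2}\Big\{h(s_1,Z_{s_1}^\eps,\bet_r)+\int_{s_1}^rD_sh(\bet_r)\,ds\Big\}dr.
\end{align*}
The expression in braces is $h_r$. Since $\frac d{ds}G(Z_s^\eps)-J_s=\eps^{-1}h_s-\eps D_s\psi(\bet_s)$, this proves \eqref{e.key}.

Below, $\|\cdot\|_p$ is the $L^p(\bbP)$ norm. By H\"older's inequality, uniformly in $s$ and $\eps\le1$,
\begin{equation}\label{e.bounds}
\|\psi_s\|_4+\|J_s\|_4\le C,\qquad\|J_s-\Phi_s\|_4\le C\eps,\qquad\|\dot Z_s^\eps\|_4\le C/\eps.
\end{equation}

\subsubsection*{Tightness}

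Fix $s_1$ and let $I_s=G(Z_s^\eps)-G(Z_{s_1}^\eps)-\int_{s_1}^sJ_r\,dr$. By \eqref{e.key} and \eqref{e.bounds}, we have $\|\dot I_s\|_4\le C/\eps$ and $\|\E_s[I_{s_2}-I_s]\|_4\le C\eps$. Using the fundamental theorem of calculus twice, and then H\"older's inequality, we obtain
\[
\E I_{s_2}^4=12\int_{s_1}^{s_2}\E\Big[I_s^2\,\dot I_s\,\E_s[I_{s_2}-I_s]\Big]ds\le C\int_{s_1}^{s_2}\|I_s\|_4^2\,ds.
\]
Hence the finite number $\mu=\sup_{s_1\le s\le s_2}\|I_s\|_4$ satisfies $\mu^4\le C(s_2-s_1)\mu^2$. Together with the bound on $J$, this yields
\[
\E|G(Z^\eps_{s_2})-G(Z^\eps_{s_1})|^4\le C(s_2-s_1)^2.
\]
By Kolmogorov's criterion, $G(Z^\eps)$ is tight in $C([t,T])$. Let $\hat O$ be the one-point compactification of $O$. Countably many functions $G\in C_c^\infty(O)$ separate the points of this compact space, and so embed it in $\R^{\mathbb N}$. It follows that $Z^\eps$ is tight in $C([t,T];\hat O)$.

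\subsubsection*{Averaging}

Next, we show that for fixed $s>s_1$,
\begin{equation}\label{e.avg}
\lim_{\eps\to0}\big\|\E_{s_1}[\Phi_s-\cA_sG(Z_s^\eps)]\big\|_1=0.
\end{equation}
The function $\Phi(s,\cdot)$ is a finite sum of products $\varphi(z)p(z,w^i)q(z,w^j)$, where $\varphi$ is a derivative of $G$ and $p,q\in L^2(\pi;C(\operatorname{supp}G))$. Approximate $p$ and $q$ in this space by simple functions of $w$. Each $\eta^i_s$ has law $\pi$, so the resulting error in $L^1(\bbP)$ is small uniformly in $\eps$. It is thus enough to show that
\[
\E_{s_1}\big[\varphi(Z_s^\eps)\big(A(\eta^i_s)B(\eta^j_s)-\lambda\big)\big]\to0\quad\text{in }L^1(\bbP),\qquad\lambda:=\int A(w^i)B(w^j)\,d\pi^{\otimes N},
\]
for $\varphi\in C_c(O)$ and bounded $A,B$.

Fix $r>0$ and put $s'=s-r\eps^2$, which exceeds $s_1$ for small $\eps$. By \eqref{e.bounds}, $\|Z_s^\eps-Z_{s'}^\eps\|_1\le Cr\eps$. So we may replace $\varphi(Z_s^\eps)$ by $\varphi(Z_{s'}^\eps)$ and condition at time $s'$. If $i=j$, the product $A(\eta^i_s)B(\eta^j_s)$ becomes $Q_r(AB)(\eta^i_{s'})$. If $i\ne j$, then on the event $\varphi(Z_{s'}^\eps)\neq0$ the two microscopic trajectories are at distance at least $C^{-1}/\eps$. By Lemma~\ref{l.far}, the product then becomes $Q_rA(\eta^i_{s'})\,Q_rB(\eta^j_{s'})$, up to an error that vanishes in $L^1(\bbP)$ as $\eps\to0$. In both cases the result is within $Ce^{-\alpha_*r}$ of $\lambda$ in $L^1(\bbP)$, by the spectral gap. Letting $\eps\to0$ and then $r\to\infty$ proves \eqref{e.avg}.

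\subsubsection*{Identification of the limit}

By \eqref{e.key}, \eqref{e.bounds}, \eqref{e.avg} and dominated convergence,
\[
\E_{s_1}\Big[G(Z^\eps_{s_2})-G(Z^\eps_{s_1})-\int_{s_1}^{s_2}\cA_sG(Z_s^\eps)\,ds\Big]\to0\quad\text{in }L^1(\bbP).
\]
The functions $G$ and $\cA_sG$ extend continuously by zero to $\hat O$. Hence any limit point $Z'$ of $Z^\eps$ solves the martingale problem for $\cA_s$ with test functions in $C_c^\infty(O)$.

The diffusion matrix of $\cA_s$ is bounded with two bounded derivatives, and the drift is bounded and Lipschitz in $z$. Such a martingale problem is well posed in the whole space, and so is the problem stopped at the exit from an open set, see \cite[Sections 5.2, 6.3 and 10.1]{SV}. Thus $Z'$ and $Z$ have the same law up to the exit from any open set $O'$ that contains the starting point and has compact closure in $O$. The probability that $Z$ exits $O'$ by time $T$ tends to zero as $O'\uparrow O$. Therefore $Z'$ has the law of $Z$. Since $C([t,T];O)$ is a topological subspace of $C([t,T];\hat O)$, the convergence holds there as well. This proves Proposition~\ref{p.finite}.\qed

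\section{Proofs of the main results}\label{s.proof}

\subsection{Proof of Proposition~\ref{p.diffeo}}

The difference of two solutions of \eqref{e.sde} satisfies a linear equation, so
\begin{equation}\label{e.exp}
U(s,u)-U(s,u')=(u-u')\exp\Big\{\int_t^s\big(b'_r-\tfrac12|c'_r|^2\big)dr+\int_t^sc'_r\cdot d\beta_r\Big\}.
\end{equation}
Here $b'_r$ and $c'_r$ are the averages of $\partial_ub(r,X(r),\cdot)$ and $\partial_uc(r,X(r),\cdot)$ over the segment between $U(r,u)$ and $U(r,u')$. They are bounded. Hence $u\mapsto U(\cdot,u)$ is Lipschitz with values in $L^p(\bbP;C([t,T]))$ for every $p<\infty$. As $\partial_uc$ is Lipschitz, the Burkholder--Davis--Gundy inequality gives the same property for the stochastic integral, as a function of $(u,u')$.

By Kolmogorov's criterion, $U$ and the stochastic integral have jointly continuous versions. The Lebesgue integral is continuous by dominated convergence. So \eqref{e.exp} holds a.s.\ for all $(s,u,u')$, with a continuous exponent. This shows that $U(s,\cdot)$ is $C^1$ with a positive derivative. Finally, $\E\sup_s|U(s,u)-u|^2$ is bounded in $u$. Therefore $U(s,u)\to\pm\infty$ as $u\to\pm\infty$, uniformly in $s$, in probability. By monotonicity, this also holds almost surely.\qed

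\subsection{Proof of Theorem~\ref{t.main} and Corollary~\ref{c.weak}}

For an integer $L$ and a field $S\in C([t,T]\times\R)$, let $\Pi_LS$ be the linear interpolation of $S$ in $u$ at the points $k/L$, $|k|\le L^2$, extended as a constant in $u$ beyond $\pm L$. If $S$ is increasing in $u$ and $M\le L$ is an integer, then
\[
\sup_{s,\,|u|\le M}|S-\Pi_LS|\le\Delta_{L,M}(S):=\max_{-ML\le k<ML}\ \sup_s\Big[S\Big(s,\frac{k+1}L\Big)-S\Big(s,\frac kL\Big)\Big].
\]
Both $\Pi_LS$ and $\Delta_{L,M}(S)$ are continuous functions of finitely many paths $S(\cdot,k/L)$. By Proposition~\ref{p.finite}, the pairs $(X_\eps^{t,x_i},\Pi_LU_\eps^{t,x_i})$, $i\le N$, converge jointly in law to independent pairs distributed as $(X^{t,x_i},\Pi_LU^{t,x_i})$. Likewise, $\Delta_{L,M}(U_\eps^{t,x_i})$ converges in law to $\Delta_{L,M}(U^{t,x_i})$, which tends to zero a.s.\ as $L\to\infty$ because $U^{t,x_i}$ is continuous. Hence, for all $M$ and $\delta>0$,
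\[
\lim_{L\to\infty}\limsup_{\eps\to0}\bbP\Big[\sup_{s,\,|u|\le M}\big|U_\eps^{t,x_i}-\Pi_LU_\eps^{t,x_i}\big|>\delta\Big]=0.
\]
Also $\Pi_LU^{t,x_i}\to U^{t,x_i}$ locally uniformly. By \cite[Theorem 3.2]{Bil}, part (i) follows, jointly at $x_1,\dots,x_N$ and with independent limits.

Suppose that increasing homeomorphisms $S_k$ of $\R$ converge point-wise to an increasing homeomorphism $S$, and that $y_k\to y=S(u)$. For each $\delta>0$ we eventually have $S_k(u-\delta)<y_k<S_k(u+\delta)$, so $S_k^{-1}(y_k)\to u$. Thus the map $(X,U)\mapsto U(T,\cdot)^{-1}(u_0(X(T)))$ is continuous on the set of pairs for which $U(T,\cdot)$ is an increasing homeomorphism. This set carries all our laws. Part (ii) and its joint version now follow from \eqref{e.sol} and the continuous mapping theorem.

In the setting of Corollary~\ref{c.weak}, $|u_\eps|\le\|u_0\|_\infty+T\|g\|_\infty$. Put $\bar u=\E\,\mathscr U$. By the theorem with $N=2$,
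\[
\E\big[(u_\eps-\bar u)(t,x)\,(u_\eps-\bar u)(t,y)\big]\to0\quad\text{for }x\neq y.
\]
It remains to integrate against $\varphi(x)\varphi(y)$ and use dominated convergence.\qed

\subsection{Proof of Proposition~\ref{p.compare}}

The coefficients of \eqref{e.gkr} are Lipschitz, so $\tilde U(s,\cdot)$ is an increasing homeomorphism \cite[Section 4.5]{Kun}. For fixed $u$, the processes $(X,U(\cdot,u))$ and $(X,\tilde U(\cdot,u))$ have the same generator, hence the same law. This proves (i), because
\[
\bbP[\mathscr U(t,x)\le u]=\bbP[u_0(X(T))\le U(T,u)],
\]
and the same identity holds for $\tilde U$.

For several values of $u$, the two generators differ only in the covariance between two $u$-coordinates, and the difference is that between the two sides of \eqref{e.rank}. So \eqref{e.rank} implies that the laws are equal. Conversely, the law determines the quadratic covariation of $U(\cdot,u)$ and $U(\cdot,u')$. Differentiating it at $s=t$ gives \eqref{e.rank}.

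Finally, the bounded centered functions on $\cE$ form an infinite-dimensional space. We can thus choose two of them, $A$ and $B$, that are orthonormal for $[\cdot,\cdot]$ and orthogonal to $v_1,\dots,v_d$. Take
\[
f(t,x,u,w)=A(w)\cos u+B(w)\sin u,\qquad g=0.
\]
Then $c_1=\dots=c_d=0$ and $\tilde c_0=1$, while the left side of \eqref{e.rank} is $\cos(u-u')$. The noise in \eqref{e.gkr} is additive, so $\tilde U(\cdot,u)-\tilde U(\cdot,u')$ has bounded variation, however the noise is normalized. In contrast, $U(\cdot,u)-U(\cdot,u')$ has non-zero quadratic variation whenever $\cos(u-u')\neq1$.\qed

\end{document}
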